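\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\RP}{{\mathbf{RP}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\boe}{{\mathbf e}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Bidiagonal matrices and pentagram maps]{Bidiagonal matrices and complete integrability of pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Gekhtman, M.~Shapiro, S.~Tabachnikov and A.~Vainshtein placed the pentagram map in a family of birational maps $T_k$ and proved, by means of directed networks on a torus, that these maps are completely integrable. We give a short proof of their theorem that uses only linear algebra and the chain rule. It covers all values of $k$ and all periods at once.
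\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The shortest diagonals of a plane polygon cut out a new polygon with the same number of vertices. This operation is the pentagram map of R.~Schwartz \cite{Sch1}. Its integrals were found in \cite{Sch2}. V.~Ovsienko, R.~Schwartz and S.~Tabachnikov \cite{OST} proved that it is Liouville integrable on twisted polygons, F.~Soloviev \cite{So} integrated it by algebraic-geometric methods, and M.~Glick \cite{Gl} recognized it as a sequence of cluster mutations.

M.~Gekhtman, M.~Shapiro, S.~Tabachnikov and A.~Vainshtein \cite{GSTV1,GSTV2} extended the pentagram map to a family of birational maps $T_k$, $2\le k\le n$, of a space of dimension $2n$. The pentagram map is $T_3$, the maps with $k>3$ act on corrugated $n$-gons in $\RP^{k-1}$, and $T_2$ is a discrete relativistic Toda lattice. The main theorem of \cite{GSTV2} (Theorem~4.12; we follow the numbering of the arXiv version) says that $T_k$ is completely integrable. Its proof realizes the phase space as a Poisson submanifold in the space of weights of a network on a torus. The integrals commute by the theorem of \cite{GSV} on boundary measurements, combined with the theory of the Sklyanin bracket. Their independence is proved for a second boundary measurement matrix, which is related to the first one through a formula of K.~Talaska \cite{Ta}.

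In this paper we prove the same theorem, for the same bracket and the same integrals, without any of these tools. We work with a single $n\times n$ matrix $K=A+\lambda B$, where $A$ and $B$ have two diagonals each. The main observation is that any Hamiltonian vector field is expressed through two sequences $\alpha$, $\beta$ of sums of consecutive partial derivatives. The map $T_k$ changes both sequences by the same amount, up to a shift of indices, and so it is Poisson. If the Hamiltonian is a coefficient of $\det K$, then the differences between the two sequences are the diagonal terms needed to put the vector field in Lax form, and so the coefficients commute. Their independence comes down to the fact that a matrix with simple spectrum has a cyclic vector.

The proof occupies Sections~\ref{poisson}--\ref{complete}; it quotes no result from the literature and omits no calculation. It needs neither the restriction $k\le n$ nor the restriction $n\ge 2k-1$ under which the bracket is written out in \cite{GSTV2}.

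Several of the ideas we use have appeared before. We list their sources, together with the other approaches to the theorem known to us.
\begin{itemize}
\item The bracket, its Casimir functions and the integrals are those of \cite{GSTV2}. Our Proposition~\ref{invariants} is a form of the $n\times n$ Lax representation found there. The idea of testing independence at $y=-x$ also comes from \cite{GSTV2}, where it leads to a determinant of Vandermonde type.
\item A.~Izosimov \cite{Iz1} described pentagram maps by pairs of difference operators, such as our $A$ and $B$; this is the approach closest to ours. He obtains the invariant bracket and the involutivity, for a wider class of maps, from a Poisson--Lie group of pseudo-difference operators. Completeness of the family of integrals is not proved there.
\item Lax equations for a pair of bidiagonal matrices are the Lax triads used by Yu.~Suris for the relativistic Toda lattice, see \cite[Section~15]{Su}. The truncation in the proof of Proposition~\ref{lax} is a standard device for Toda-type hierarchies; for pairs of operators see \cite[Section~2.2]{BCRR}. Representing a differential by an operator through a trace is equally classical, see \cite{Ad}.
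\item A.~Goncharov and R.~Kenyon \cite{GK} proved complete integrability of the dimer model on any minimal bipartite graph on a torus. Pentagram maps and networks are translated into that theory in \cite{FM,Iz2,AGR}. This route is much more general than ours, but it requires both the dimer theorem and the translation.
\end{itemize}

\section{Bidiagonal matrices and the $(x,y)$-dynamics}\label{xysect}

\subsection{Matrices and their diagonals}
Fix integers $n,k\ge2$ and put
$$
m=k-1,\qquad d=\gcd(m,n).
$$
We identify $n$-periodic sequences with column vectors in $\R^n$ and write $D_v=\diag(v_1,\dots,v_n)$. Let $\one$ be the identity matrix, $e_{ij}$ the matrix units, and
$$
Z=e_{12}+\dots+e_{n-1,n}-ze_{n1}.
$$
For $z=-1$ this is the cyclic shift $C$, $(Cv)_i=v_{i+1}$. One has
\begin{equation}\label{rules}
Z^n=-z\one,\qquad ZD_v=D_{Cv}Z.
\end{equation}

If $i+s=j+tn$ with $1\le i,j\le n$, then $e_{ii}Z^s=(-z)^te_{ij}$. Hence a matrix $U$ over $\R[z,z^{-1}]$ has a unique finite expansion $U=\sum_s U_sZ^s$ in which the $U_s$ are diagonal and do not depend on $z$. We call $U_sZ^s$ the term of {\it degree\/} $s$ and put $U_+=\sum_{s>0}U_sZ^s$. By~\eqref{rules}, degrees add under multiplication. Denote by $\langle U\rangle$ the coefficient of $z^0$ in $\Tr U$. Then $\langle UV\rangle=\langle VU\rangle$, and $\langle e_{ii}U\rangle$ is the $i$th diagonal entry of $U_0$.

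\subsection{The $(x,y)$-dynamics}
The phase space consists of pairs $(x,y)$ of $n$-periodic sequences of nonzero real numbers. Put $\sigma_i=x_i+y_i$ and $u_i=y_i/\sigma_i$. The map $T_k$ is given by
\begin{equation}\label{map}
x_i^*=x_i\frac{\sigma_{i+m}}{\sigma_i}=(1-u_i)\sigma_{i+m},\qquad
y_{i-1}^*=y_i\frac{\sigma_{i+m}}{\sigma_i}=u_i\sigma_{i+m}.
\end{equation}
It is birational, since $x_i^*+y_{i-1}^*=\sigma_{i+m}$. To a point $(x,y)$ we assign the matrices
\begin{equation}\label{pencil}
A=\one-Z,\qquad B=D_xZ^m+D_yZ^{m+1},\qquad K=A+\lambda B.
\end{equation}
Note that $\det A=1+z$.

In \cite{GSTV2} the indices of $x^*$ and $y^*$ are, in addition, shifted by $\lceil k/2\rceil$. This makes no difference for us: a shift of indices preserves the bracket~\eqref{bracket} below and conjugates $K$ by a power of $Z$.

\section{Poisson structure and complete integrability}\label{integrability}

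As in \cite{GSTV2}, we call a map {\it completely integrable\/} if it preserves a Poisson bracket and has a maximal family of commuting integrals. For a bracket of rank $2(n-d)$ in dimension $2n$, maximal means that $n+d$ of the integrals are functionally independent. We write $\log f$ for $\log|f|$; only the differentials of these functions matter.

\subsection{Poisson structure}\label{poisson}
With Kronecker symbols understood modulo $n$, define a skew-symmetric bracket by
\begin{equation}\label{bracket}
\begin{aligned}
\{\log x_i,\log x_j\}&=\sum_{l=1}^{m-1}(\delta_{i-l,j}-\delta_{i+l,j}),\\
\{\log y_i,\log y_j\}&=\sum_{l=1}^{m}(\delta_{i-l,j}-\delta_{i+l,j}),\\
\{\log y_i,\log x_j\}&=\sum_{l=1}^{m}(\delta_{i-l+1,j}-\delta_{i+l,j}).
\end{aligned}
\end{equation}
It is constant in logarithmic coordinates, so the Jacobi identity holds. For $n\ge 2k-1$ this is the bracket displayed in \cite[Proposition~4.5]{GSTV2}.

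Given a function $H$, write $\dd H=\sum_{i=1}^n(a_i\,\dd\log x_i+b_i\,\dd\log y_i)$ and put
\begin{equation}\label{sums}
\alpha_i=\sum_{l=1}^{m-1}a_{i-l}+\sum_{l=1}^{m}b_{i-l},\qquad
\beta_i=\sum_{l=0}^{m-1}a_{i-l}+\sum_{l=0}^{m}b_{i-l}.
\end{equation}
In this notation~\eqref{bracket} reads
\begin{equation}\label{field}
\{\log x_i,H\}=\alpha_i-\alpha_{i+m},\qquad \{\log y_i,H\}=\beta_i-\beta_{i+m}.
\end{equation}
The sums in~\eqref{sums} differ only by their end terms:
\begin{equation}\label{ends}
\beta_i-\alpha_i=a_i+b_i,\qquad \beta_{i-1}-\alpha_i=a_{i-m}+b_{i-m-1}.
\end{equation}

\begin{proposition}\label{poiss}
{\rm (i)} The bracket~\eqref{bracket} has rank $2(n-d)$. Its kernel is spanned by the differentials of the Casimir functions
$$
X_s=\prod_{l=0}^{n/d-1}x_{s+lm},\qquad Y_s=\prod_{l=0}^{n/d-1}y_{s+lm},\qquad s=1,\dots,d.
$$

{\rm (ii)} The map $T_k$ preserves the bracket~\eqref{bracket}.
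\end{proposition}

\begin{proof}
(i) The linear map $(a,b)\mapsto(\alpha,\beta)$ commutes with $C$. It is injective: if $\alpha=\beta=0$, then $a+b=0$ by~\eqref{ends}, and then $b_{i-m}=\alpha_i=0$ by~\eqref{sums}. By~\eqref{field}, a covector $(a,b)$ lies in the kernel if and only if $C^m$ fixes $\alpha$ and $\beta$, that is, if and only if $C^m$ fixes $a$ and $b$. The $2d$ covectors $\dd\log X_s$, $\dd\log Y_s$ form a basis of this space.

(ii) Take any function $H^*$ and let $H=H^*\circ T_k$. Let $a,b,\alpha,\beta$ correspond to $H$ at $(x,y)$, and $a^*,b^*,\alpha^*,\beta^*$ to $H^*$ at $(x^*,y^*)$. We have to show that $T_k$ takes the Hamiltonian vector field of $H$ to that of $H^*$. Put $\tau_i=\{\log\sigma_i,H\}$. By~\eqref{map} and~\eqref{field},
\begin{align*}
\{\log x_i^*,H\}&=(\alpha_i-\tau_i)-(\alpha_{i+m}-\tau_{i+m}),\\
\{\log y_{i-1}^*,H\}&=(\beta_i-\tau_i)-(\beta_{i+m}-\tau_{i+m}),
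\end{align*}
so it is enough to prove that
\begin{equation}\label{goal}
\alpha_i^*=\alpha_i-\tau_i,\qquad \beta_{i-1}^*=\beta_i-\tau_i.
\end{equation}

Put $c_i=a_i^*+b_{i-1}^*$. The chain rule gives
$$
\dd H=\sum_{i=1}^n\bigl(a_i^*\,\dd\log x_i+b_{i-1}^*\,\dd\log y_i+(c_{i-m}-c_i)\,\dd\log\sigma_i\bigr).
$$
Since $\dd\log\sigma_i=(1-u_i)\,\dd\log x_i+u_i\,\dd\log y_i$, it follows that
\begin{equation}\label{chain}
a_i+b_i=c_{i-m},\qquad b_i-b_{i-1}^*=u_i(c_{i-m}-c_i).
\end{equation}
By~\eqref{ends}, both $\beta_i-\alpha_i$ and $\beta_{i-1}^*-\alpha_i^*$ equal $c_{i-m}$, so the two equalities in~\eqref{goal} are equivalent. Further,
$$
\tau_i=(1-u_i)(\alpha_i-\alpha_{i+m})+u_i(\beta_i-\beta_{i+m})=\alpha_i-\alpha_{i+m}+u_i(c_{i-m}-c_i).
$$
Using~\eqref{chain} and~\eqref{sums}, we obtain
\begin{align*}
\alpha_i-\tau_i&=\alpha_{i+m}-b_i+b_{i-1}^*=\sum_{l=1}^{m-1}(a_{i+l}+b_{i+l})+b_{i-1}^*\\
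&=\sum_{l=1}^{m-1}c_{i-l}+b_{i-1}^*=\alpha_i^*.\qedhere
\end{align*}
\end{proof}

\subsection{Conserved quantities}
Define polynomials $I_{ij}(x,y)$ by
\begin{equation}\label{integrals}
P(\lambda,z)=\det K=\sum_{i,j}I_{ij}(x,y)\lambda^iz^j.
\end{equation}

\begin{proposition}\label{invariants}
The polynomials $I_{ij}$ are integrals of $T_k$.
\end{proposition}

\begin{proof}
By~\eqref{rules} and~\eqref{map}, the matrix $B$ and its value $B^*$ at $(x^*,y^*)$ factor as
$$
B=D_\sigma(\one-D_uA)Z^m,\qquad B^*=(\one-AD_u)Z^mD_\sigma.
$$
Since $A$ commutes with $Z$, we get $AD_\sigma^{-1}B=B^*D_\sigma^{-1}A$. Therefore $AD_\sigma^{-1}K=K^*D_\sigma^{-1}A$, and $\det K^*=\det K$.
\end{proof}

\subsection{Lax representations}
Next we compute the Hamiltonian vector fields of the integrals. The bracket of a matrix with a function is taken entrywise.

\begin{proposition}\label{lax}
{\rm (i)} If $H$ is one of the $I_{ij}$, then
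\begin{equation}\label{triad}
\{K,H\}=(D_\alpha-U_+)K-K(D_\alpha-V_+)
\end{equation}
for some matrices $U$, $V$ that do not depend on $\lambda$.

{\rm (ii)} The polynomials $I_{ij}$ Poisson commute.
\end{proposition}

\begin{proof}
(i) Let $\adj K$ be the adjugate matrix. Then $\dd P=\Tr(\lambda\adj K\cdot\dd B)$. Besides, $A(\adj K)B=B(\adj K)A$: substituting $A=K-\lambda B$ turns each side into $PB-\lambda B(\adj K)B$. For $H=I_{ij}$, let $G$ be the coefficient of $\lambda^i$ in $z^{-j}\lambda\adj K$. Then
$$
\dd H=\langle G\,\dd B\rangle,\qquad AGB=BGA.
$$
Put $U=BG$ and $V=GB$, so that $UA=AV$ and $UB=BV$.

Rescaling the $l$th row of $B$ amounts to rescaling $x_l$ and $y_l$, and rescaling its $l$th column amounts to rescaling $x_{l-m}$ and $y_{l-m-1}$. The derivatives of $H$ in these two directions are
\begin{align*}
a_l+b_l&=\langle Ge_{ll}B\rangle=\langle e_{ll}U\rangle,\\
a_{l-m}+b_{l-m-1}&=\langle GBe_{ll}\rangle=\langle e_{ll}V\rangle.
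\end{align*}
Thus~\eqref{ends} says that
\begin{equation}\label{diagonals}
D_\alpha+U_0=D_\beta,\qquad D_\alpha+V_0=D_{C^{-1}\beta}.
\end{equation}

Let $R$ be either $A$ or $B$. It is a sum of two terms $R'$ and $R''$ of degrees $s$ and $s+1$, where $s=0$ for $A$ and $s=m$ for $B$. Keeping the terms of degree greater than $s$ in $UR=RV$, we get
$$
U_+R+U_0R''=RV_++R''V_0.
$$
Together with~\eqref{diagonals} and~\eqref{rules}, this gives
\begin{align*}
(D_\alpha-U_+)R-R(D_\alpha-V_+)&=D_\alpha R'-R'D_\alpha+D_\beta R''-R''D_{C^{-1}\beta}\\
&=D_{\alpha-C^s\alpha}R'+D_{\beta-C^s\beta}R''.
\end{align*}
For $R=A$ the last expression is $0=\{A,H\}$, and for $R=B$ it is $\{B,H\}$ by~\eqref{field}. This proves~\eqref{triad}.

(ii) By~\eqref{triad},
$$
\{P,H\}=\Tr(\adj K\cdot\{K,H\})=P\,\Tr(V_+-U_+).
$$
At $\lambda=0$ the left-hand side vanishes, because $P(0,z)=1+z$ does not depend on $(x,y)$. Hence the factor $\Tr(V_+-U_+)$, which is free of $\lambda$, is zero, and $\{P,H\}=0$ identically.
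\end{proof}

\subsection{Complete integrability}\label{complete}

\begin{theorem}\label{main}
For all $n,k\ge2$, the map $T_k$ is completely integrable. Namely, it preserves the Poisson bracket~\eqref{bracket} of rank $2(n-d)$, the polynomials $I_{ij}$ are integrals in involution, and their differentials span a space of dimension $n+d$ at every point of a nonempty Zariski open set.
\end{theorem}

\begin{proof}
In view of Propositions~\ref{poiss}--\ref{lax}, only the last claim remains. The span of the $\dd I_{ij}$ is isotropic, so its dimension is at most $2d+(n-d)=n+d$. Since the $I_{ij}$ are polynomials, it suffices to find one point where the dimension is at least $n+d$. We use $(\sigma,y)$ as coordinates and look for such a point on the subspace $\sigma=0$; it does not matter that $T_k$ is undefined there.

Let $N=D_yC^m$ and $\boe=(1,\dots,1)^T$. The shift by $m$ has $d$ cycles of length $n/d$, hence
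\begin{equation}\label{cycles}
\det(\one-\lambda N)=\prod_{s=1}^d(1-\lambda^{n/d}Y_s).
\end{equation}
Choose $y$ so that $Y_1,\dots,Y_d$ are distinct and nonzero. Then $N$ has simple spectrum, and so the rows $v^T,v^TN,\dots,v^TN^{n-1}$ form a basis for generic $v\in\R^n$. Take such a $v$ with nonzero entries and replace $y_i$ by $v_iy_i/v_{i+m}$. This preserves each $Y_s$ and replaces $N$ by $D_vND_v^{-1}$. We may therefore assume that the rows $\boe^T,\boe^TN,\dots,\boe^TN^{n-1}$ form a basis.

Let $(\dot\sigma,\dot y)$ be a tangent vector at $(0,y)$ annihilated by all the $\dd I_{ij}$. In the coordinates $(\sigma,y)$,
\begin{equation}\label{split}
K=(\one-\lambda D_yZ^m)A+\lambda D_\sigma Z^m.
\end{equation}
By~\eqref{rules}, $\adj A=\one+Z+\dots+Z^{n-1}$. So for $z=-1$ we have $\det A=0$ and $\adj A=\boe\boe^T$, and for small $\lambda$
\begin{align*}
P(\lambda,-1)&=\det(\one-\lambda N)\det\bigl(A+\lambda(\one-\lambda N)^{-1}D_\sigma C^m\bigr)\\
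&=\lambda\det(\one-\lambda N)\;\boe^T(\one-\lambda N)^{-1}\sigma+O(|\sigma|^2).
\end{align*}
Consequently $\boe^TN^l\dot\sigma=0$ for all $l\ge0$, and $\dot\sigma=0$.

Our vector is thus tangent to the subspace $\sigma=0$. There $P=(1+z)\det(\one-\lambda D_yZ^m)$ by~\eqref{split}, so the polynomial~\eqref{cycles}, which equals $\partial_zP(\lambda,-1)$, has zero derivative along $\dot y$. Evaluating this derivative at $\lambda^{n/d}=1/Y_s$ and recalling that the $Y_s$ are distinct, we find $\dd Y_s(\dot y)=0$ for $s=1,\dots,d$. These $d$ conditions are independent, as they involve disjoint sets of variables. Hence the common kernel of the $\dd I_{ij}$ has codimension at least $n+d$.
\end{proof}

An isotropic subspace of the maximal dimension $n+d$ contains the kernel of the bracket. Therefore the Casimir functions depend functionally on the $I_{ij}$, and exactly $n-d$ of the integrals remain independent on a generic symplectic leaf.

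\subsection{Spectral curve}
The proof of Theorem~\ref{main} is finished. For comparison with \cite{GSTV2}, we check that $P(\lambda,z)=0$ is the spectral curve considered there. In that paper the integrals are introduced as the coefficients of $\det(\one+zL_1\cdots L_n)$, where $L_i$ is the $k\times k$ matrix
$$
L_i=x_ie_{1,k-1}+\sigma_ie_{1k}-\lambda e_{21}+\sum_{j=3}^ke_{j,j-1}+e_{kk}
$$
for $k\ge3$, and $L_i=-\lambda x_ie_{11}+\sigma_ie_{12}-\lambda e_{21}+e_{22}$ for $k=2$.

\begin{proposition}\label{same}
One has $\det(\one+zL_1\cdots L_n)=P(\lambda,z)$.
\end{proposition}

\begin{proof}
The left-hand side is the determinant of the operator
$$
(v_i)_{i=1}^n\mapsto(v_i-L_iv_{i+1})_{i=1}^n,\qquad v_i\in\R^k,\quad v_{n+1}=-zv_1.
$$
Let $w_j\in\R^n$ consist of the $j$th coordinates of $v_1,\dots,v_n$, and regroup the coordinates of the image in the same way. For $k\ge3$ the $k$ block rows of the operator become
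\begin{gather*}
w_1-D_xZw_{k-1}-D_\sigma Zw_k,\qquad w_2+\lambda Zw_1,\\
w_j-Zw_{j-1}\quad(3\le j\le k-1),\qquad Aw_k-Zw_{k-1}.
\end{gather*}
For $k=2$ they are $w_1+\lambda D_xZw_1-D_\sigma Zw_2$ and $Aw_2+\lambda Zw_1$. In both cases, subtracting $D_x$ times the last row from the first turns the first into $w_1-(D_x+D_yZ)w_k$. The first $k-1$ rows are now unitriangular in $w_1,\dots,w_{k-1}$. Eliminating these variables from the last row leaves the matrix
$$
A+\lambda Z^m(D_x+D_yZ)=Z^mKZ^{-m},
$$
whose determinant is $P$.
\end{proof}

\end{document}
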